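\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Equilibria in the Thomson problem]{Stretched Exponential Lower Bounds for the Number of Equilibria in the Thomson Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the geometrically distinct equilibria of $N$ equal point charges on a sphere. This number is believed to grow exponentially, and Cl\'ement and Steinerberger recently pointed out that not even a lower bound of $N^{10}$ was known. For the Coulomb interaction we prove that there are at least $\exp(c\sqrt N)$ equilibria along an explicit sequence of integers $N$, and at least $\exp(cN^{1/3}/\log N)$ for every large $N$. The first bound holds for every fixed Riesz exponent $s>0$, with a logarithmic loss when $s=2$.
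\end{abstract}

\maketitle

\section{Introduction}

A system of repelling particles raises two kinds of questions. One may look for its ground state and try to describe it. One may also study the energy landscape as a whole, and then the first thing to ask is how many equilibria there are. The first kind of question has an extensive rigorous theory, for which we refer to \cite{BHS}. What is known about the second, for large systems of identical particles, comes mostly from computation.

The classical example is the Thomson problem \cite{Th}, which concerns $N$ equal charges on the unit sphere $\Sph\subset\R^3$. It is the case $s=1$ of the Riesz energy
\[
E_s(x_1,\dots,x_N)=\sum_{i<j}|x_i-x_j|^{-s},\qquad s>0.
\]
Let $\cN_s(N)$ be the number of critical points of $E_s$, counted up to isometries and relabeling. Our aim is to bound $\cN_s(N)$ from below, with $s$ fixed and $N$ large.

We obtain two bounds. For every $s\ne2$ there is an integer $C_0$ such that
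\begin{equation}\label{introA}
\cN_s(N)\ge \exp(c\sqrt N)\qquad\text{for all large $N$ of the form }C_0n^2 .
\end{equation}
For $s=2$ we get $\exp(c\sqrt{N/\log N})$ along a similar sequence. For the Thomson problem we also have, with no arithmetic restriction,
\begin{equation}\label{introB}
\cN_1(N)\ge\exp\big(cN^{1/3}/\log N\big)\qquad\text{for all large }N .
\end{equation}
In particular, the number of equilibria in the Thomson problem grows faster than any power of $N$. The expected growth is exponential, and our bounds fall short of it. They count all equilibria, stable or not.

Let us describe the earlier work on this question. Erber and Hockney \cite{EH1,EH2} observed numerically that the number of local minima of $E_1$ grows exponentially. Later searches support this, for minima and also for saddles, see \cite{Am,CGS,Me}. A physical argument, based on rearranging distant parts of a large system independently, was given by Stillinger \cite{St}. On the rigorous side, a standard way to produce equilibria is to minimize the energy among configurations with a prescribed symmetry, see Montaldi \cite{Mo} for the analogous problem in celestial mechanics. This gives one equilibrium in each connected component of the space of symmetric configurations.

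The closest result to ours is due to Cl\'ement and Steinerberger \cite{CS}. They note that they know of no argument giving even $N^{10}$ critical points on the sphere. On the flat torus they prove a lower bound $\exp(c\sqrt N)$ along a sequence of $N$, provided that the exponent grows with $N$, namely $s>5\log N$. They place the points on two families of mirror lines, and they distinguish equilibria by the order in which the points of the two families alternate. The large exponent lets them control this order through the total energy, and they remark that smaller exponents require new ideas.

The proof of \eqref{introA} uses their way of storing information, with meridians as mirror lines. For fixed $s$ the total energy no longer prevents the order from changing. We therefore allow it to change, and we add to the energy a small multiple of Levenshtein's deletion distance \cite{Le} between the actual order and a prescribed one. Moving one orbit of charges anywhere on the sphere then costs a bounded penalty, so that we can adapt the separation arguments for global minimizers of Dahlberg \cite{Da}, Dragnev and Saff \cite{DS}, and Kuijlaars and Saff \cite{KS}. For \eqref{introB} we use only one reflection. Almost all the charges form two rings near the equator, whose normal modes we compute as in Maxwell's study of Saturn's rings \cite{Ma}. The information is carried by a chain of single charges and pairs trapped between the rings.

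There are four more sections. Section 2 fixes notation and computes the interaction of rings of charges. Section 3 contains the precise statement and the proof of \eqref{introA}, and Section 4 those of \eqref{introB}. In the last section we discuss what remains open.

\section{Symmetric configurations and rings}

We first say what is being counted and how symmetry is used. We then introduce coordinates in which horizontal rings interact in a simple way. Throughout, $c$ and $C$ are positive constants that depend only on $s$ and may change from line to line. We write $f\asymp g$ when $cg\le f\le Cg$.

\subsection{Equilibria and symmetry}

\begin{definition}
An \emph{equilibrium} is a set of $N$ distinct points of $\Sph$ at which the gradient of $E_s$ on $(\Sph)^N$ vanishes. Two equilibria are \emph{congruent} if an element of $O(3)$ maps one onto the other. We denote by $\cN_s(N)$ the number of congruence classes, which we allow to be infinite.
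\end{definition}

If a configuration is invariant under a finite group of isometries, then so is the field of forces acting on its points. Hence the configuration is an equilibrium as soon as the energy is stationary under all displacements that respect the symmetry. This is the elementary case of the principle of symmetric criticality \cite{Pa}.

\subsection{Mercator coordinates}

We parametrize the sphere without its poles by
\[
X(\varphi,y)=\frac{(\cos\varphi,\ \sin\varphi,\ \sinh y)}{\cosh y},
\]
and we call $\varphi$ the longitude and $y\in\R$ the height. A direct computation gives
\begin{equation}\label{kernel}
|X(\varphi,y)-X(\varphi',y')|^{-s}=w(y)w(y')\,g(\varphi-\varphi',y-y'),
\end{equation}
where
\[
w(y)=(\cosh y)^{s/2},\qquad g(a,b)=(2\cosh b-2\cos a)^{-s/2}.
\]
Note that $w\ge1$ and $w(y+b)\le e^{s|b|/2}w(y)$.

Write $(1-z)^{-s/2}=\sum_{l\ge0}p_lz^l$, so that $p_l\asymp(1+l)^{s/2-1}$. We have $g(a,b)=e^{-s|b|/2}|1-e^{-|b|+ia}|^{-s}$, and therefore, for $b\neq0$,
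\begin{equation}\label{fourier}
g(a,b)=\sum_{k\in\Z}\gamma_k(b)e^{ika},\qquad
\gamma_k(b)=\sum_{l\ge0}p_l\,p_{l+|k|}\,e^{-(s/2+2l+|k|)|b|}.
\end{equation}

\begin{lemma}\label{gamma}
The coefficients $\gamma_k$ have the following properties.
\begin{enumerate}
\item If $k\ge1$, $k|b|\ge1$ and $r\in\{0,1,2\}$, then $|\gamma_k^{(r)}(b)|\le Ck^{s-1+r}e^{-(k+s/2)|b|}$.
\item The function $e^{s|b|/2}\gamma_0(b)$ is at most $C(1+|b|^{1-s})$ if $s\ne1$, and at most $C(1+\log_+(1/|b|))$ if $s=1$.
\item If $s=1$ then, as $b\to0^+$,
\[
\gamma_0(b)\sim\frac1\pi\log\frac1b,\qquad \gamma_0'(b)\sim-\frac1{\pi b},\qquad \gamma_0''(b)\sim\frac1{\pi b^2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), differentiate \eqref{fourier} term by term and use $e^{-2l|b|}\le e^{-2l/k}$. Splitting the sum at $l=k$ gives
\[
\sum_{l\ge0}(1+l)^{s/2-1}(k+l)^{s/2-1+r}e^{-2l/k}\le Ck^{s-1+r}.
\]
Part (2) follows from $p_l^2\le C(1+l)^{s-2}$. Part (3) follows from $p_l^2\sim1/(\pi l)$, which holds when $s=1$.
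\end{proof}

The \emph{ring} of order $m$, height $y$ and \emph{type} $\sigma\in\{0,1\}$ is the regular polygon
\[
\{X((2j+\sigma)\pi/m,\ y):0\le j<m\}.
\]
Its own energy is $\frac12m^2\Lambda_mw(y)^2$, where
\begin{equation}\label{Lambda}
\Lambda_m=\frac1m\sum_{l=1}^{m-1}\Big(2\sin\frac{\pi l}m\Big)^{-s}\asymp
\begin{cases}1,&s<1,\\ \log m,&s=1,\\ m^{s-1},&s>1.\end{cases}
\end{equation}
In all cases $\Lambda_m\ge cm^{s-1}$. By \eqref{kernel} and \eqref{fourier}, the mutual energy of two rings of order $m$, with heights $y\ne y'$ and types $\sigma,\sigma'$, is
\begin{equation}\label{mutual}
m^2w(y)w(y')\big[\gamma_0(y-y')+R_{\sigma-\sigma'}(y-y')\big],\qquad
R_j=2\sum_{k\ge1}(-1)^{jk}\gamma_{km}.
\end{equation}
Lemma \ref{gamma} shows that
\begin{equation}\label{Rbound}
w(y)w(y+b)|R_j(b)|\le Cw(y)^2m^{s-1}e^{-m|b|}\qquad\text{if }m|b|\ge1 .
\end{equation}
The part of \eqref{mutual} that does not depend on the types is $m^2W(y,y')$, where
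\begin{equation}\label{W}
W(y,y')=w(y)w(y')\gamma_0(y-y')=\int|X(\varphi,y)-x|^{-s}\,d\nu_{y'}(x)
\end{equation}
and $\nu_{y'}$ is the uniform probability measure on the circle of height $y'$.

\section{Stacks of rings}

This section has three parts. In the first we set up a penalized minimization problem for $n$ rings of order $m$. In the second we show that a ring with close neighbors can always be moved to a much better place. In the third we deduce \eqref{introA}.

We assume throughout the section that $n\ge400$ and that
\begin{equation}\label{mn}
m\ge C_0n\quad\text{if }s\ne2,\qquad m\ge C_0n\log n\quad\text{if }s=2 .
\end{equation}
Three constants will be chosen in terms of $s$, in this order: a small $\eta$, a large $A\ge2$, and a large integer $C_0$. We write $\Lambda=\Lambda_m$ and
\[
d=A/m .
\]
We take $C_0>3A$, so that $nd<1$ and $m\ge6$.

\subsection{A penalized problem}

A \emph{stack} is a pair $(y,\sigma)$ made of heights $y_1\le\dots\le y_n$ and a word $\sigma\in\{0,1\}^n$ of types. Fix a continuous function $\chi:[0,\infty)\to[0,1]$ that vanishes on $[0,\frac12]$ and equals $1$ on $[1,\infty)$, and put
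\begin{align*}
F(y,\sigma)={}&\sum_{i<j}W(y_i,y_j)+\frac\Lambda2\sum_iw(y_i)^2\\
&+\sum_{i<j}\chi\Big(\frac{y_j-y_i}d\Big)w(y_i)w(y_j)R_{\sigma_i-\sigma_j}(y_i-y_j).
\end{align*}
If all the gaps $y_{i+1}-y_i$ exceed $d$, then $m^2F$ is the energy of the union of the $n$ rings.

We call the terms of the last sum \emph{phase terms}. Suppose that each closed interval of length $d$ contains at most $P$ of the heights. By \eqref{Rbound}, the absolute values of the phase terms between a ring at an arbitrary height $y$ and the rings of the stack add up to at most
\begin{equation}\label{phase}
CPw(y)^2m^{s-1}e^{-A/2}=\varepsilon Pw(y)^2d^{1-s},\qquad \varepsilon=CA^{s-1}e^{-A/2}.
\end{equation}
Observe that $\varepsilon\to0$ as $A\to\infty$.

For two words of length $n$, let $\dist(\sigma,\tau)$ be $n$ minus the length of their longest common subsequence. This is at most the number of positions in which they differ. It changes by at most $1$ when one letter of $\sigma$ is moved to another position. Given a target word $\tau\in\{0,1\}^n$, we minimize
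\[
F_\tau(y,\sigma)=F(y,\sigma)+\eta\,d^{1-s}\dist(\sigma,\tau)
\]
over all stacks. Since \eqref{mutual} is positive, so is $\gamma_0+\chi R_j$, and hence $F\ge\frac\Lambda2\sum w(y_i)^2$. Also, $F$ is continuous with values in $(0,\infty]$. Thus a minimizer exists.

\subsection{Moving a crowded ring}

\begin{lemma}\label{move}
There are constants $c_1,C_1>0$, depending only on $s$, such that the following holds when $C_0$ is large enough in terms of $A$. Let $y_1,\dots,y_n$ be heights, fix an index $i$, and put
\[
H(y)=\sum_{j\ne i}W(y,y_j)+\frac\Lambda2w(y)^2 .
\]
Suppose that $H(y_i)<\infty$, and that $|y_j-y_i|\le d$ for $p\ge1$ indices $j\ne i$. Then there is a probability measure $\lambda$ on $\R$ such that
\[
\int w^2\,d\lambda\le C_1w(y_i)^2,\qquad \int H\,d\lambda\le H(y_i)-c_1p\,w(y_i)^2d^{1-s}.
\]
\end{lemma}

\begin{proof}
Let $x_0=X(0,y_i)$. Denote by $r(x)$ the distance from $x$ to the vertical axis, so that $w(y)^2=r(x)^{-s}$ when $x\in\Sph$ has height $y$. Put $r_0=r(x_0)$, $\delta=r_0d$ and
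\[
D(x)=|x-x_0|^{-s}-(|x-x_0|^2+\delta^2)^{-s/2}>0 .
\]
If $|y_j-y_i|\le d$ and $|\varphi|\le d$, then $|X(\varphi,y_j)-x_0|\le C\delta$ by \eqref{kernel}, and $D\ge c\delta^{-s}$ at this point. Therefore
\begin{equation}\label{gain}
\sum_{j\ne i}\int D\,d\nu_{y_j}\ge cp\,d\,\delta^{-s}=cp\,r_0^{-s}d^{1-s}.
\end{equation}

\emph{The case $s<2$.} Let $\omega$ be the normalized area measure on $\Sph$. The integral $I=\int|x-x'|^{-s}d\omega(x')$ is finite and does not depend on $x\in\Sph$. Choose $t>1$ with $(t-1)^2=t\delta^2$ and let $z=tx_0$. Then $t-1\asymp\delta$, and $|x-z|^2=t(|x-x_0|^2+\delta^2)$ on $\Sph$.

The inversion with center $z$ and squared radius $t^2-1$ maps $\Sph$ to itself. It multiplies $|x-x'|$ by $(t^2-1)/(|x-z||x'-z|)$, and the area element at $x'$ by $(t^2-1)^2|x'-z|^{-4}$. Changing variables in the definition of $I$, we find that the measure
\[
d\mu(x')=I^{-1}t^{s/2}(t^2-1)^{2-s}|x'-z|^{s-4}\,d\omega(x')
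\]
satisfies
\begin{equation}\label{bal}
\int|x-x'|^{-s}d\mu(x')=(|x-x_0|^2+\delta^2)^{-s/2},\qquad x\in\Sph .
\end{equation}
Integrating \eqref{bal} against $\omega$ shows that the mass of $\mu$ is $1-\theta$, where
\[
0<\theta=I^{-1}\int D\,d\omega\le C\delta^{2-s}.
\]
Let $\lambda$ be the distribution of the height under the probability measure $\mu+\theta\omega$. By \eqref{W} and \eqref{bal},
\begin{equation}\label{pairs}
\int W(y,y_j)\,d\lambda(y)=W(y_i,y_j)-\int D\,d\nu_{y_j}+\theta I .
\end{equation}

Next we claim that
\begin{equation}\label{self}
\int w^2\,d\lambda=\int r(x)^{-s}\,d(\mu+\theta\omega)\le r_0^{-s}(1+Cd^{2-s}).
\end{equation}
The density of $\mu$ is at most $C\delta^{2-s}|x-x_0|^{s-4}$. Let $Q$ be the cap $|x-x_0|\le r_0/2$. As $\mu$ is invariant under rotations about $x_0$, we have
\[
\int_Q(x-x_0)\,d\mu=-\frac{x_0}2\int_Q|x-x_0|^2d\mu .
\]
Taylor's formula in $\R^3$ now gives
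\[
\int_Q r(x)^{-s}d\mu\le r_0^{-s}+Cr_0^{-s-2}\int_Q|x-x_0|^2d\mu\le r_0^{-s}(1+Cd^{2-s}).
\]
The complement of $Q$ has $\mu$-measure at most $Cd^{2-s}$, so its part with $r(x)\ge r_0$ contributes at most $Cr_0^{-s}d^{2-s}$. Its part with $r(x)<r_0$ contributes at most
\[
C\delta^{2-s}r_0^{s-4}\int_{\{r(x)<r_0\}}r(x)^{-s}d\omega\le C\delta^{2-s}r_0^{-2}=Cr_0^{-s}d^{2-s}.
\]
Finally, $\theta\int r(x)^{-s}d\omega\le Cd^{2-s}$. This proves \eqref{self}.

Combining \eqref{gain}, \eqref{pairs} and \eqref{self}, and using $r_0\le1$, we obtain
\[
\int H\,d\lambda-H(y_i)\le r_0^{-s}d^{1-s}\big(-cp+Cnd+C\Lambda d\big).
\]
Here $nd\le A/C_0$, and $\Lambda d=A\Lambda_m/m$ tends to $0$ as $m\to\infty$, by \eqref{Lambda}. The conclusion follows for large $C_0$.

\emph{The case $s\ge2$.} Since $D(x)\le|x-x_0|^{-s}$, \eqref{gain} gives
\begin{equation}\label{Hlow}
H(y_i)\ge\frac\Lambda2+cp\,w(y_i)^2d^{1-s}.
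\end{equation}
For $0<v\le1$, let $\lambda$ be the uniform distribution on the set of $y\in[-v,v]$ at distance at least $v/(2n)$ from every $y_j$. This set has length at least $v$. We have $\int w^2d\lambda\le1+Cv^2$. Part (2) of Lemma \ref{gamma} and \eqref{Lambda} yield
\[
\int H\,d\lambda\le\frac\Lambda2+Cm^{s-1}v^2+
\begin{cases}C(n/v)^{s-1},&s>2,\\ C(n/v)\log n,&s=2.\end{cases}
\]
Recall that $d^{1-s}=(m/A)^{s-1}$. We choose $v$ small in terms of $A$, and then $C_0$ large in \eqref{mn}, so that the last two terms add up to at most $\frac c2d^{1-s}$, with $c$ as in \eqref{Hlow}. This completes the proof.
\end{proof}

\subsection{The square root bound}

\begin{lemma}\label{minimizer}
The constants $\eta$, $A$ and $C_0$ can be chosen so that, for every $\tau$, each minimizer $(y,\sigma)$ of $F_\tau$ satisfies
\[
y_{i+1}-y_i>d\quad\text{for all }i,\qquad\qquad \dist(\sigma,\tau)\le n/50 .
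\]
\end{lemma}

\begin{proof}
Take $\eta=c_1/4$. Let $P$ be the largest number of heights in a closed interval of length $d$, and suppose that $P\ge2$. Choose $y_i$ in such an interval. Lemma \ref{move} then applies with $p=P-1\ge P/2$. Move the $i$-th ring to an arbitrary height $y$, keeping its type, and sort the stack again. This moves one letter of $\sigma$. By minimality and \eqref{phase},
\[
H(y_i)\le H(y)+\big[\varepsilon P\big(w(y)^2+w(y_i)^2\big)+\eta\big]d^{1-s}.
\]
We integrate against $\lambda$ and divide by $Pw(y_i)^2d^{1-s}$, to get
\[
\frac{c_1}2\le\varepsilon(C_1+1)+\frac{c_1}8 .
\]
This is false if $A$ is large. Hence $P=1$, which is the first assertion.

We now show that few rings are near the poles. For any stack with $P=1$ and for large $A$, \eqref{phase} and $\Lambda\ge cm^{s-1}$ bound the total size of the phase terms by $\frac\Lambda4\sum w(y_i)^2$. We compare the minimizer with the stack that has heights $j/n$ and word $\tau$. For that stack, Lemma \ref{gamma} bounds $\sum W$ by $Cn^2$ if $s<2$, by $Cn^2\log n$ if $s=2$, and by $Cn^s$ if $s>2$. In the last two cases the bound is at most $Cn\Lambda$, by \eqref{mn}. Consequently the minimizer satisfies
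\begin{equation}\label{total}
\sum_{i<j}W(y_i,y_j)+\frac\Lambda4\sum_iw(y_i)^2\le C(n^2+n\Lambda).
\end{equation}
If more than $n/100$ rings have $|y_i|>Y$, then more than $n/200\ge2$ of them lie in one polar cap of diameter $2/\cosh Y$. The left side of \eqref{total} is then at least $c(\cosh Y)^s(n^2+n\Lambda)$. So there is $Y$, depending only on $s$, such that at most $n/100$ rings have $|y_i|>Y$.

Let $\sigma'$ agree with $\tau$ at the indices with $|y_i|\le Y$, and with $\sigma$ at the others. Then $\dist(\sigma',\tau)\le n/100$, and \eqref{phase} gives
\[
F(y,\sigma')-F(y,\sigma)\le2\varepsilon n\,w(Y)^2d^{1-s}.
\]
From $F_\tau(y,\sigma)\le F_\tau(y,\sigma')$ we conclude that
\[
\dist(\sigma,\tau)\le\frac n{100}+\frac{2\varepsilon w(Y)^2}\eta\,n,
\]
which is at most $n/50$ if $A$ is large. With $A$ fixed, we take $C_0$ from Lemma \ref{move}.
\end{proof}

We can now prove the first of our two bounds.

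\begin{theorem}\label{thmA}
For every $s>0$ there is an integer $C_0$ such that
\[
\cN_s(mn)\ge2^{2n/3}
\]
whenever $n\ge400$ and $m$ satisfies \eqref{mn}.
\end{theorem}

\begin{proof}
For each $\tau$ choose a minimizer $(y,\sigma)$ of $F_\tau$. Its gaps exceed $d$. Hence, for nearby heights and the same word, the penalty is constant and $m^2F$ is the true energy. The derivatives of the energy with respect to the $n$ heights therefore vanish.

The union of the rings is invariant under the reflections in the vertical planes of longitudes $j\pi/m$. Each charge lies in one of these planes, and each ring is a single orbit. So the only symmetric displacements are the changes of the heights, and the union is an equilibrium of $mn$ charges.

Let $k=\lfloor n/50\rfloor$. If $\dist(\sigma,\tau)\le k$, then $\tau$ is obtained from $\sigma$ by deleting $k$ letters and inserting $k$ letters. A given $\sigma$ thus arises from at most $\binom nk^22^k\le2^{0.31n}$ targets. We obtain equilibria with at least $2^{0.69n}$ different words.

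The rotations that preserve one of these equilibria form a finite group with an element of order $m\ge6$. Such a group is cyclic or dihedral, and it has only one axis of order greater than $2$. A congruence between two of our equilibria must then preserve the vertical axis. It also preserves the property that two rings have equal types. Hence a congruence class determines the word up to reversal and up to exchange of the two letters. There are at least $2^{0.69n-2}\ge2^{2n/3}$ classes.
\end{proof}

{\bf Remark:} Taking $m=C_0n$ gives \eqref{introA}, and taking $m=\lceil C_0n\log n\rceil$ gives the bound stated for $s=2$. The theorem covers many other $N$. Given $0<\epsilon<1/2$, the integers $N$ with a prime factor between $N^{1/2+\epsilon/2}$ and $N^{1/2+\epsilon}$ have positive lower density, by Mertens' theorem. Taking this factor as $m$, we get $\cN_s(N)\ge\exp(cN^{1/2-\epsilon})$ for all large $N$ in this set and every $s>0$.

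\section{Coulomb equilibria for every large $N$}

From now on $s=1$, and $o(1)$ refers to $N\to\infty$. We proceed in three steps. We first study a pair of rings near the equator and show that it is nondegenerate. We then let the pair adjust to a few additional charges. Finally we arrange these charges according to a prescribed word. All configurations in this section are symmetric under reflection in the equatorial plane.

\subsection{Two rings near the equator}

Let $K$ be an integer with $N/3\le K\le N/2$. For $j,l\in\Z/K\Z$ put
\[
t_j=\frac{2\pi j}K,\qquad \rho_{jl}=|e^{it_j}-e^{it_l}|,\qquad L=\Lambda_K\asymp\log N .
\]
By \eqref{fourier} and part (1) of Lemma \ref{gamma},
\begin{equation}\label{alias}
\frac1K\sum_lg(a-t_l,b)=\gamma_0(b)+O(N^{-3})\qquad\text{for }b\ge1/L,
\end{equation}
and the same holds for the derivatives of order at most two. Write $\Gamma(b)$ for the left side of \eqref{alias} at $a=0$.

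Two rings of order $K$ and type $0$ at heights $\pm y$ have energy $K^2(L+\Gamma(2y))\cosh y$. For $y\asymp L^{-1/2}$, part (3) of Lemma \ref{gamma} shows that the derivative of this function is
\[
K^2\Big((1+o(1))Ly-\frac{1+o(1)}{\pi y}\Big).
\]
It therefore has a critical point $h$ with $\pi Lh^2\to1$. In particular,
\begin{equation}\label{h}
h\asymp(\log N)^{-1/2},\qquad 4\Gamma''(2h)=(1+o(1))L .
\end{equation}

For $u=(\alpha,\beta):\Z/K\Z\to\R^2$ consider the $2K$ points $X(t_j+\alpha_j,\pm(h+\beta_j))$. With $w_j=w(h+\beta_j)$ and $a_{jl}=t_j-t_l+\alpha_j-\alpha_l$, their energy is
\begin{equation}\label{cR}
\cR(u)=\sum_{j\ne l}w_jw_l\,g(a_{jl},\beta_j-\beta_l)+\sum_{j,l}w_jw_l\,g(a_{jl},2h+\beta_j+\beta_l).
\end{equation}
By symmetry and the choice of $h$, we have $D\cR(0)=0$. To remove rotations we work in the space $\cX=\{u:\sum\alpha_j=0\}$, with the Hilbert norm
\[
\|u\|^2=\frac1{K^2}\sum_{j\ne l}\frac{|u_j-u_l|^2}{\rho_{jl}^3}+\frac LK\sum_j|u_j|^2
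=\sum_k(S_k+L)|\hat u_k|^2 .
\]
Here $u_j=\sum_k\hat u_ke^{ikt_j}$ with $-K/2<k\le K/2$, and
\[
S_k=\frac1K\sum_{l\ne0}\frac{|1-e^{ikt_l}|^2}{\rho_{0l}^3}.
\]
The second term of the norm gives the first two of the inequalities
\begin{equation}\label{norms}
\sum_j|u_j|\le CKh\|u\|,\qquad |u_j|\le C\sqrt K\|u\|,\qquad |u_j-u_l|\le C\sqrt K\|u\|\rho_{jl}.
\end{equation}
The third follows from the first term of the norm when $l=j+1$, and then in general by the triangle inequality.

\begin{lemma}\label{hessian}
For large $N$, the self-adjoint operator on $\cX$ that represents $D^2\cR(0)$ is invertible, and its inverse has norm at most $CK^{-2}$.
\end{lemma}

\begin{proof}
We begin with the size of $S_k$. Clearly $S_0=0$ and $S_{\pm1}=L$. For fixed $k$ we have $|1-e^{ikt_l}|^2=k^2\rho_{0l}^2+O_k(\rho_{0l}^4)$, so that $S_k/L\to k^2$. Keeping only the terms with $1\le l\le K/(2|k|)$ gives
\begin{equation}\label{Sk}
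S_k\ge ck^2\log(eK/|k|),\qquad k\ne0 .
\end{equation}
The right side increases with $|k|$. It follows that $S_k\ge3L$ for all $|k|\ge2$, once $N$ is large.

Next we claim that
\begin{equation}\label{small}
\sum_{j\ne l}\frac{|u_j-u_l|^2}{\rho_{jl}}+\sum_{j,l}\frac{|u_j-u_l|^2}{(\rho_{jl}+h)^3}=o(1)K^2\|u\|^2 .
\end{equation}
Both sums are diagonal in the Fourier basis. After division by $K^2$, their multipliers at $k\ne0$ are at most $C\log(2|k|)$ and $C\min(k^2\log(1/h),h^{-2})$ respectively. By \eqref{Sk}, $S_k\ge ck^2L$ when $|k|\le\sqrt K$ and $S_k\ge cK$ otherwise. So both multipliers are $o(1)S_k$, uniformly in $k$, which proves \eqref{small}.

We now differentiate \eqref{cR} twice. If $\rho=|1-e^{ia}|$ and $|b|\le1$, then the derivatives of $g$ of order $r\le3$ at $(a,b)$ are $O((\rho+|b|)^{-1-r})$. At $b=0$,
\[
g=\frac1\rho,\qquad g_{aa}=\frac2{\rho^3}-\frac1{4\rho},\qquad g_{bb}=-\frac1{\rho^3},\qquad g_b=g_{ab}=0 .
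\]
Also $w(h)=1+O(h^2)$, $w'(h)=O(h)$ and $w''(h)=\frac12+O(h^2)$. The terms that contain $w'(h)$, or one of these $O(h^2)$ errors, contribute $O(h)K^2\|u\|^2$, by the Cauchy--Schwarz inequality. Using \eqref{small} for the term $1/(4\rho)$, we find that the second variation of the first sum in \eqref{cR} is
\[
\sum_{j\ne l}\Big[\frac{2(\alpha_j-\alpha_l)^2-(\beta_j-\beta_l)^2}{\rho_{jl}^3}+\frac{\beta_j^2+\beta_l^2}{2\rho_{jl}}\Big]+o(1)K^2\|u\|^2 .
\]

For the second sum in \eqref{cR} we use
\[
\sum_{j,l}\frac{\beta_j^2}{(\rho_{jl}+h)^3}\le CK^2\|u\|^2,\qquad
\sum_{j,l}\frac{\beta_j^2}{(\rho_{jl}+h)^2}\le ChK^2\|u\|^2 .
\]
By these bounds, \eqref{small} and Cauchy--Schwarz, every term of the second variation that contains $\alpha_j-\alpha_l$ or a derivative of $w$ contributes $o(1)K^2\|u\|^2$. What remains is
\[
w(h)^2\sum_{j,l}g_{bb}(t_j-t_l,2h)(\beta_j+\beta_l)^2 .
\]
Write $(\beta_j+\beta_l)^2=2\beta_j^2+2\beta_l^2-(\beta_j-\beta_l)^2$. By \eqref{small} and \eqref{h}, this expression equals $KL\sum\beta_j^2+o(1)K^2\|u\|^2$.

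Adding the two contributions, we arrive at
\begin{equation}\label{symbol}
D^2\cR(0)[u,u]=K^2\sum_k\Big(2S_k|\hat\alpha_k|^2+(2L-S_k)|\hat\beta_k|^2\Big)+o(1)K^2\|u\|^2 .
\end{equation}
Each $S_k$ equals $0$, equals $L$, or is at least $3L$. Hence $|2L-S_k|\ge\frac14(S_k+L)$ for every $k$. Moreover $2S_k\ge S_k+L$ for $k\ne0$, while $\hat\alpha_0=0$ on $\cX$. The main term of \eqref{symbol} thus has an inverse of norm at most $4K^{-2}$, and the lemma follows.
\end{proof}

\subsection{Adding a few charges}

Let $V_u$ be the Coulomb potential of the $2K$ points described by $u$, regarded as a function of $(\varphi,y)$ in the band $|y|\le h/2$. By \eqref{alias},
\[
V_0(\varphi,y)=Kw(h)w(y)\big[\gamma_0(h-y)+\gamma_0(h+y)\big]+O(N^{-2}),
\]
together with two derivatives. Part (3) of Lemma \ref{gamma} gives $\partial_y^2V_0\ge cKh^{-2}$ in the band. Since $V_0$ is even in $y$, we have
\begin{equation}\label{valley}
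|\partial_\varphi V_0|\le1,\qquad \partial_yV_0\ge c\,yN\log N\quad\text{for }0\le y\le h/2 .
\end{equation}
So the two rings create a steep valley along the equator, with an almost flat floor.

\begin{lemma}\label{reduce}
Let $N$ be large, and let $B$ be a symmetric set of $q\le N^{1/3}$ points in the band $|y|<h/2$. Then the function
\[
u\mapsto\cR(u)+J(u),\qquad J(u)=\sum_{x\in B}V_u(x),
\]
has a critical point $u(B)$ on $\cX$ that depends smoothly on the points of $B$. It satisfies $|u_j|=o(h)$ and $|u_j-u_l|=o(\rho_{jl})$ uniformly, and
\begin{equation}\label{response}
|\nabla V_{u(B)}-\nabla V_0|\le Cq(\log N)^{3/2}\qquad\text{for }|y|\le h/2 .
\end{equation}
\end{lemma}

\begin{proof}
Consider the ball $\|u\|\le C_2q/(Kh)$ in $\cX$, where $C_2$ is a constant to be chosen. In this ball \eqref{norms} gives
\[
|u_j|\le\kappa,\qquad |u_j-u_l|\le\kappa\rho_{jl},\qquad\text{with }\kappa=N^{-1/7},
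\]
for large $N$. We use the bounds on the derivatives of $g$ up to order three. Between $0$ and $u$, the second derivative in a direction $v$ of the $(j,l)$ term of the first sum in \eqref{cR} changes by at most
\[
C\kappa\Big(\frac{|v_j-v_l|^2}{\rho_{jl}^3}+\frac{|v_j|^2+|v_l|^2}{\rho_{jl}}\Big).
\]
For a term of the second sum the change is at most $C\kappa h^{-4}(|v_j|^2+|v_l|^2)$. Hence $\|D^2\cR(u)-D^2\cR(0)\|=o(K^2)$.

The points of $B$ are at distance at least $ch$ from the rings. Therefore
\begin{align*}
|DJ(u)[v]|&\le Cqh^{-2}\sum|v_j|\le CqKh^{-1}\|v\|,\\
|D^2J(u)[v,v]|&\le Cqh^{-3}\sum|v_j|^2=o(K^2)\|v\|^2 .
\end{align*}
Let $T$ be the operator of Lemma \ref{hessian}. The map $u\mapsto u-T^{-1}\nabla(\cR+J)(u)$, with the gradient taken in $\cX$, has Lipschitz constant $o(1)$ on the ball. It moves the origin by at most $Cq/(Kh)$, with $C$ independent of $C_2$. If $C_2=2C$, it is a contraction of the ball into itself. Its unique fixed point $u(B)$ is a nondegenerate critical point, so it is smooth in $B$ by the implicit function theorem.

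Finally, the left side of \eqref{response} is at most $Ch^{-3}\sum|u_j|$, and $\sum|u_j|\le Cq$ by \eqref{norms}.
\end{proof}

\subsection{The bound for all $N$}

\begin{theorem}\label{thmB}
There is $c>0$ such that, for every sufficiently large $N$,
\[
\cN_1(N)\ge\exp\big(cN^{1/3}/\log N\big).
\]
\end{theorem}

\begin{proof}
Put
\[
\delta=N^{-1/3},\qquad M=\lfloor c_0N^{1/3}/\log N\rfloor,
\]
where $c_0$ is a small constant. Fix a word $\sigma\in\{1,2\}^M$ whose sum $q$ has the parity of $N$. There are $2^{M-1}$ such words. Let $K=(N-q)/2$.

We place $M$ \emph{beads} at longitudes $\psi_1,\dots,\psi_M$, in this cyclic order. If $\sigma_i=1$, the $i$-th bead is the single charge $X(\psi_i,0)$. If $\sigma_i=2$, it is the pair $X(\psi_i,\pm z_i)$. Let $\ell_i$ be the angle from $\psi_i$ to $\psi_{i+1}$, so that $\sum\ell_i=2\pi$. We impose the constraints
\begin{equation}\label{constraints}
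\ell_i\ge\delta,\qquad 0<z_i\le\delta .
\end{equation}
Let $B$ be the resulting set of $q$ charges. Let $G(B)$ be the energy of the $N$ charges formed by $B$ and the rings displaced by $u(B)$. The function $G$ is smooth, and it tends to infinity when some $z_i$ tends to $0$. It therefore attains its minimum under \eqref{constraints}.

Since $u(B)$ is a critical point on $\cX$, the first derivatives of $G$ may be computed with the rings held fixed. We use this to show that no constraint is active at the minimum.

Suppose first that $z_i=\delta$. By \eqref{constraints}, the other charges of $B$ exert a force of at most $C\delta^{-2}$ on each member of this pair. From \eqref{valley} and \eqref{response} we get
\[
\frac{\partial G}{\partial z_i}\ge c\,\delta N\log N-C\delta^{-2}-Cq(\log N)^{3/2}.
\]
This is positive for large $N$, because $\delta N=\delta^{-2}=N^{2/3}$. Decreasing $z_i$ lowers $G$, a contradiction.

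Suppose next that $\ell_i=\delta$. Keep $\psi_1$ and all heights fixed, and for $t\ge0$ set
\[
\ell_j(t)=\ell_j-t(\ell_j-\delta)\quad(j\ne i),\qquad \ell_i(t)=\delta+t(2\pi-M\delta).
\]
This respects the constraints for small $t$, and each longitude changes at a rate of at most $2\pi$. By \eqref{valley} and \eqref{response}, the interaction of $B$ with the rings changes at a rate of at most $Cq^2(\log N)^{3/2}$.

By \eqref{kernel}, the interaction of two beads is a decreasing function of the shorter angle $\vartheta\in[\delta,\pi]$ between them, with derivative $O(\vartheta^{-2})$. If the corresponding arc does not contain the $i$-th gap, then $\vartheta'\ge-\vartheta$. If it does, then the complementary arc does not grow, so $\vartheta'\ge0$. In either case the interaction increases at a rate of at most $C/\vartheta$. The sum of $1/\vartheta$ over all pairs of beads is at most $CM\delta^{-1}\log M$.

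For the two beads that bound the $i$-th gap we have $\vartheta=\delta$ and $\vartheta'\ge\pi$. The heights of their charges differ by at most $2\delta$, so their interaction decreases at a rate of at least $c\delta^{-2}$. Altogether,
\[
\frac{dG}{dt}\Big|_{t=0}\le-\frac c{\delta^2}+\frac{CM\log M}\delta+Cq^2(\log N)^{3/2}
\le\frac{-c+Cc_0+o(1)}{\delta^2}.
\]
This is negative if $c_0$ is small and $N$ is large, again a contradiction.

At the minimum, then, the energy is stationary with respect to all the $\psi_i$ and $z_i$, and with respect to $u\in\cX$. The only remaining symmetric displacement is a rigid rotation of the two rings about the vertical axis. The energy is invariant when rings and beads are rotated together, and it is stationary when the beads alone are rotated. So it is stationary in this last direction too, and we have an equilibrium of $N$ charges.

It remains to count congruence classes. The equatorial plane is the perpendicular bisector of two of the charges, so a given equilibrium has fewer than $N^2$ candidates for it. Once the plane is chosen, $B$ consists of the charges within distance $\delta$ of it. The word is then determined by a starting bead and a direction. Hence a class arises from at most $2MN^2$ words, and
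\[
\cN_1(N)\ge\frac{2^{M-1}}{2MN^2}.
\]
This proves the theorem.
\end{proof}

\section{Final Remarks}

Theorems \ref{thmA} and \ref{thmB} show that the number of equilibria in the Thomson problem is superpolynomial, and they carry the bound of \cite{CS} from the torus with a growing exponent to the sphere with a fixed one. They do not prove the conjectured bound $e^{cN}$. Both constructions store their information along one curve, a meridian in the first case and the equator in the second. An exponential bound of this kind would need a fixed proportion of the charges to carry independent information.

The original observation of Erber and Hockney concerns local minima, and on this our results say nothing. The equilibria of Theorem \ref{thmA} are only shown to be local minima among symmetric configurations. Those of Theorem \ref{thmB} are saddles, since \eqref{symbol} is negative on the modes $\hat\beta_k$ with $|k|\ge2$. A superpolynomial lower bound for the number of stable Coulomb equilibria would require a different construction.

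It is natural to ask whether the bound $\exp(c\sqrt N)$ holds for all large $N$. The factorization $N=mn$ provides the symmetry that lets us ignore displacements which bend the rings. To dispense with it by a perturbation argument, one would need an analogue of Lemma \ref{hessian} for about $\sqrt N$ rings. For two rings that lemma comes down to the fact that $2-k^2$ does not vanish at any integer. We know of no such simple reason for many rings.

\end{document}
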